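\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{{\bullet}}
\newcommand{\mk}{{\circ}}

\begin{document}

\title{The optimal degree of semiholomorphic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bode proved that the closure of a braid with $s$ strands and $\ell$ crossings is the link of a weakly isolated singularity of a polynomial in $u$, $v$ and $\bar v$ of degree $O(s^2\ell)$. We prove that for every $n\geq s$ there is such a polynomial of degree $n$ in $u$ and of total degree $O(n+\ell/(n-s+1))$. In particular, degree $O(s+\sqrt{\ell})$ suffices. Lower bounds show that the second estimate is optimal up to an absolute constant, and that so is the first, for all $s$ and $n$, once $\ell\geq16s^2$.
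\end{abstract}
\maketitle

\section{Introduction}

Akbulut and King \cite{ak} showed that the zero set of a real polynomial map $f:\R^4\to\R^2$ can be knotted in every possible way near a singular point. The origin $O$ is called a \emph{weakly isolated singularity} of $f$ if $f(O)=0$, $Df(O)=0$ and all other zeros of $f$ near $O$ are regular points. Small spheres around $O$ then meet $f^{-1}(0)$ in a link $L_f$, and their theorem says that all links occur.

Bode \cite{bode}, building on \cite{bodedennis}, proved that $f:\C^2\to\C$ can be chosen \emph{semiholomorphic}, that is, as a polynomial in $u$, $v$ and $\bar v$. For the closure of a braid with $s$ strands and $\ell$ crossings his polynomial satisfies
\[
\deg_u f=s,\qquad \deg f\leq s\ell(s+2)+1+\ell\sum_i s_i^2,
\]
where the $s_i$ are the numbers of strands of the components. This bound has order $s^2\ell$, and we know of no better general bound. Here we determine the correct order, together with its dependence on $\deg_u f$. We say that $f$ \emph{realizes} a braid $B$ if $f$ is semiholomorphic, $O$ is a weakly isolated singularity and $L_f$ is ambient isotopic to the closure of $B$.

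\begin{theorem}\label{thm:main}
Let $B$ be a braid with $s\geq2$ strands and $\ell$ crossings. For every integer $n\geq s$ there is a polynomial $f$ that realizes $B$, with $\deg_u f=n$ and
\[
\deg f\leq C\left(n+\frac{\ell}{n-s+1}\right).
\]
Here $C$ is an absolute constant, for which one can take $40000$.
\end{theorem}

The choice $n=s+\lfloor\sqrt\ell\rfloor$ gives the following.

\begin{corollary}\label{cor}
Every braid with $s\geq2$ strands and $\ell$ crossings is realized by a polynomial of degree at most $C(s+2\sqrt\ell)$.
\end{corollary}

We have not tried to make $C$ small. In the case $n=s$, which is the one treated in \cite{bode}, a simpler construction gives good constants.

\begin{theorem}\label{thm:cheb}
Every braid with $s\geq2$ strands and $\ell$ crossings is realized by a polynomial $f$ with $\deg_uf=s$ and $\deg f\leq8\ell+4s$.
\end{theorem}

The next theorem applies to all semiholomorphic polynomials, however they are constructed. We write $e(B)$ for the exponent sum of $B$.

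\begin{theorem}\label{thm:lower}
Let $B$ be a braid with $s$ strands and $\ell$ crossings that closes to a non-trivial knot. Suppose that $f$ realizes $B$ and let $n=\deg_uf$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The braid index of the knot is at most $n$, and $2n\deg f\geq e(B)-s+2$.
\item If $B=(\sigma_1\cdots\sigma_{s-1}\sigma_{s-1}\cdots\sigma_1)^K\sigma_1\cdots\sigma_{s-1}$ with $K\geq1$, and $n\geq s$, then
\[
\deg f\geq\frac{\ell-4ns}{8(n-s+1)}.
\]
\end{enumerate}
\end{theorem}

For odd $a\geq3$ the closure of $\sigma_1^a\sigma_2^3\cdots\sigma_{s-1}^3$ is a sum of $s-1$ two-bridge knots, so its braid index is $s$ \cite{schubert}. For these knots (a) gives
\[
\deg f\geq\max\{n,\ell/(3n)\}\geq\max\{s,\sqrt{\ell/3}\}.
\]
Hence, up to an absolute constant, Corollary \ref{cor} is optimal for $\ell\geq3(s-1)$, and so is Theorem \ref{thm:main} if moreover $n\geq2s$. By (b), Theorem \ref{thm:main} is also optimal for $s\leq n<2s$ and $\ell\geq16s^2$, and so is Theorem \ref{thm:cheb} for $\ell\geq16s^2$. We do not prove optimality in the remaining range. Part (a) also shows that the least degree has order exactly $s+\sqrt\ell$ for \emph{every} non-trivial knot with a positive braid on the minimal number of strands.

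Corollary \ref{cor} is a semiholomorphic counterpart of the theorem of Greuel, Lossen and Shustin \cite{gls} that every topological type of complex plane curve singularity occurs in degree at most $14\sqrt\mu$, where $\mu$ is the Milnor number. Our results concern weakly isolated singularities only. They do not settle the conjecture of Benedetti and Shiota \cite{bs} that every fibered link comes from an isolated critical point; see \cite{bodeT,suciu} for progress on it.

From \cite{bode} we take the idea of starting with a degenerate radially weighted homogeneous polynomial and breaking its symmetry by a term of higher order with a factor $\cos(\arg v)$. Reading off braids from imaginary perturbations of real curves is familiar from Orevkov's work \cite{orevkov}, and is used for cubics by Suciu \cite{suciu}. Our insertion of roots is a gluing argument in the spirit of Viro \cite{viro}. The saving in Lemma \ref{lem:trig}(c) resembles the substitution behind $A_k$ singularities of low degree \cite{gzn}. For Chebyshev polynomials in knot theory see \cite{kp}.

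Section \ref{sec:back} collects background. Section \ref{sec:outline} outlines the construction, and Section \ref{sec:steps} carries out its steps up to a real polynomial. In Section \ref{sec:sing} this polynomial is turned into a singularity. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:lower}.

\section{Background}\label{sec:back}

We write $v=r\rme^{\rmi t}$. The generator $\sigma_j$ exchanges the $j$th and $(j+1)$th of a set of points on the real line by a counterclockwise half twist. The following lemma is standard.

\begin{lemma}\label{lem:braid}
Let $f$ be semiholomorphic with $f(O)=0$, $Df(O)=0$ and $f(\cdot,0)\not\equiv0$. The singularity at $O$ is weakly isolated if and only if the roots of $f(\cdot,v)$ near $0$ are simple for all small $v\neq0$. In this case these roots trace a braid $B_f$ as $v$ runs around a small circle, and $L_f$ is the closure of $B_f$.
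\end{lemma}

\begin{proof}
A zero with $\partial f/\partial u\neq0$ is a regular point. If there are multiple roots near $0$ for arbitrarily small $v\neq0$, the curve selection lemma \cite[\S3]{milnor} gives an analytic arc from $O$ on which $f=\partial f/\partial u=0$ and $v$ is not constant. The kernel of $Df$ contains $\C\times\{0\}$ and the tangent of this arc, so the arc consists of critical points.

Suppose that the roots are simple, and let $V$ be the zero set in a small punctured neighbourhood of $O$. On $V$ the form $d|v|^2$ has no zeros. Moreover $d|u|^2$ is nowhere a negative multiple of it, since otherwise curve selection gives an arc from $O$ along which $|u|$ decreases. So for small $\rho$ the surface $V$ is transverse to $\{\lambda|u|^2+|v|^2=\rho^2\}$ for all $\lambda\in[0,1]$. The intersection is $L_f$ for $\lambda=1$ and the closure of $B_f$ for small $\lambda>0$.
\end{proof}

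Trigonometric polynomials will be real functions of $\varphi\in\T=\R/2\pi\mathbb{Z}$.

\begin{lemma}\label{lem:trig}
Let $M$ disjoint closed intervals in $\T$ be given.
\begin{enumerate}[label=\textup{(\alph*)}]
\item There is a trigonometric polynomial of degree at most $M$ that is positive outside their interiors and takes a negative value in each of them. We call it a \emph{dip function} for these intervals.
\item There is a trigonometric polynomial of degree at most $M/2$ that has a prescribed strict sign on each of the intervals.
\item Let $\gamma$ be a trigonometric polynomial of degree exactly $N\geq1$. Every trigonometric polynomial $\alpha$ of degree at most $(m+1)N$ equals $\sum_{i=0}^mb_i\gamma^i$ for some trigonometric polynomials $b_i$ of degree at most $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct points $\varphi_1,\dots,\varphi_{2q}$ the product $\prod_i\sin((\varphi-\varphi_i)/2)$ has degree $q$ and changes sign exactly at these points. This gives (a) and (b). If $\deg\alpha=N'>N$, we can lower the degree of $\alpha$ by subtracting $\gamma\operatorname{Re}(c\rme^{\rmi(N'-N)\varphi})$ for a suitable $c\in\C$. Hence $\alpha=b_0+\gamma\alpha_1$ with $\deg b_0\leq N$ and $\deg\alpha_1\leq N'-N$, and (c) follows by induction.
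\end{proof}

A \emph{loop} of degree $m$ is an expression $g(u,\varphi)=\sum_{i=0}^mg_i(\varphi)u^i$, where the $g_i$ are trigonometric polynomials without a common zero. For each $\varphi$ it has $m$ roots in $\C\cup\{\infty\}$. A monic loop has \emph{weight} $k$, where $k$ is a positive integer, if $\deg g_{m-j}\leq kj$ for all $j$. In that case $r^{2km}g(u/r^{2k},2t)$ is a semiholomorphic polynomial, because $r^{2q}\alpha(2t)$ is a homogeneous polynomial of degree $2q$ in $v$ and $\bar v$ whenever $\deg\alpha\leq q$.

\section{An outline of the construction}\label{sec:outline}

We build a loop whose roots are real and distinct most of the time. For each letter $\sigma_j^{\pm1}$ of the braid word there is an interval of values of $\varphi$ in which the $j$th and $(j+1)$th root collide, leave the real axis and come back. The roots are added a few at a time, and marks keep the places of those that are still missing.

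Fix finitely many disjoint closed intervals in $\T$, called \emph{windows}. A \emph{pattern} is a word in the letters $\rt$ (roots) and $\mk$ (marks) that ends with a mark and has no two adjacent marks, together with an assignment of some of the windows to gaps. Here a \emph{gap} is a pair of consecutive letters.

A \emph{model} of a pattern consists of a loop $g$, whose degree is the number of letters $\rt$, and a function $\gamma(\varphi)$ for every letter $\mk$. The last of these functions is the constant $\infty$. The others are trigonometric polynomials with pairwise disjoint graphs. We call these functions marks, too, and require the following.
\begin{enumerate}[label=(M\arabic*)]
\item Outside the interiors of the assigned windows the roots are real, and the roots and marks are distinct and appear in the order given by the pattern.
\item On a window assigned to a gap between a root $\xi$ and a mark $\gamma$, all roots are simple and lie on the circle $\R\cup\{\infty\}$. The root $\xi$ passes to the other side of $\gamma$ and returns. There is no other meeting of a root and a mark.
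\item On a window assigned to a gap between two roots, no root meets a mark. The roots split continuously into two disjoint sets: a \emph{pair}, counted with multiplicity, and the remaining roots, which are real and simple. At both ends of the window the pair consists of the two roots of the gap, and somewhere in the window it is not real.
\end{enumerate}
These conditions are preserved by small real perturbations of the coefficients of $g$ and of the finite marks.

Given a braid word on $n$ strands, choose one window for each letter, in the same cyclic order. The \emph{pattern of the word} consists of $n$ roots followed by one mark. The window of a letter $\sigma_j^{\pm1}$ is assigned to the gap between the $j$th and $(j+1)$th root, which we call gap $j$.

For a braid $B$ on $s\geq2$ strands and $n\geq s$ we proceed as follows.
\begin{enumerate}[label=Step \arabic*:,leftmargin=*]
\item Replace $B$ by a word $B'$ on $n$ strands with the same closure, in which $\sigma_1$ and $\sigma_{s-1}$ are not used much more often than an average generator.
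\item Starting from a loop of degree one, insert the first $s$ roots, beginning with those that take part in few crossings.
\item Insert the other $n-s$ roots at infinity. The result is a monic model of the pattern of $B'$.
\item Homogenize this loop and add two imaginary terms of higher order.
\end{enumerate}
Step 2 produces coefficients whose degree is governed by the average number of crossings per generator, however unevenly the crossings are distributed. Step 3 then divides the weight by about $n-s+1$.

\section{The individual steps}\label{sec:steps}

\subsection{Preparing the braid word (Step 1)}

\begin{lemma}\label{lem:word}
Let $B$ have $s\geq2$ strands and $\ell$ crossings, and let $n\geq s$. There are a word $B'$ on $n$ strands with the same closure and integers $c_0,\dots,c_s\geq0$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|c_j-c_{j+1}|\leq1$ for all $j<s$, and $c_0=c_s=\min_jc_j$.
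\item The average $\Lambda=\frac1s\sum_{j=1}^s2^{c_j}$ is at most $6(1+\ell/s)$.
\item For $j<s$ the word $B'$ has at most $3\cdot2^{c_j}$ letters $\sigma_j^{\pm1}$. For $s\leq j<n$ it has exactly one.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\sigma_1\cdots\sigma_{s-1}$ and
\[
\sigma_0=\delta\sigma_{s-1}\delta^{-1}=\sigma_1\cdots\sigma_{s-2}\sigma_{s-1}\sigma_{s-2}^{-1}\cdots\sigma_1^{-1}.
\]
Conjugation by $\delta$ permutes $\sigma_0,\dots,\sigma_{s-1}$ cyclically. For $j\in\mathbb{Z}/s$ let $\ell_j$ be the number of letters $\sigma_j^{\pm1}$ in $B$, and set
\[
c_j=\max_{i\in\mathbb{Z}/s}\bigl(\lceil\log_2(\ell_i+1)\rceil-\operatorname{dist}(i,j)\bigr).
\]
Then $2^{c_j}>\ell_j$, neighbouring values differ by at most one, and $\sum_j2^{c_j}\leq3\sum_i2(\ell_i+1)=6(\ell+s)$. After conjugating by a power of $\delta$ and shifting the indices, we may assume that $c_0$ is minimal. Writing out the letters $\sigma_0^{\pm1}$ gives at most $\ell_j+2\ell_0\leq3\cdot2^{c_j}$ letters $\sigma_j^{\pm1}$. Finally, append $\sigma_s\cdots\sigma_{n-1}$, which is a sequence of Markov stabilizations.
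\end{proof}

In particular, for $1\leq i\leq s$ each gap next to the $i$th root of the pattern of $B'$ has at most $6\cdot2^{c_i}$ windows.

\subsection{Inserting roots at a mark}

Let $g$ be a loop of degree $m$ in a model of some pattern, and let $\gamma$ be one of the marks. We replace the corresponding letter $\mk$ by a \emph{block} with $p$ roots, of one of three types:
\begin{enumerate}[label=(\roman*)]
\item an alternating word $\rt\mk\rt\cdots\mk\rt$ with $p\geq1$, if $\gamma$ is finite;
\item the word $\mk\rt$, if $\gamma$ is the first letter;
\item the word $\rt\mk$, if $\gamma=\infty$.
\end{enumerate}
The windows of the gaps next to $\gamma$ are called \emph{old}. They stay with the gaps next to the block. Some windows that were unassigned, called \emph{new}, are assigned to the gaps inside the block.

Let $z=u-\gamma$. If $\gamma=\infty$, let $z=-1/u$ and work with $z^mg(-1/z,\varphi)$ in place of $g$. Write $a(\varphi)$ for the value of $g$ at $z=0$. It vanishes only in the interiors of old windows, and has the same sign at both ends of each of them. After changing the sign of $g$ if necessary, $a$ is positive outside these interiors.

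Let $\alpha_i$ be a dip function for the new windows next to the $i$th mark of the block. In case (i) choose constants $-1\leq w_1<\dots<w_{p-1}\leq1$ and a trigonometric polynomial $\beta$ such that
\begin{itemize}
\item $\beta>0$ on the new windows of gaps $\rt\mk$ and on the old windows to the right of the block;
\item $\beta<0$ on the new windows of gaps $\mk\rt$ and on the old windows to the left of the block.
\end{itemize}
In cases (ii) and (iii) put $w_1=0$.

An \emph{extension} of a trigonometric polynomial $\alpha$ is a polynomial $\alpha^*$ in $z$ of degree at most $m$, with trigonometric polynomials as coefficients, that equals $\alpha$ at $z=0$. Choose extensions $\alpha_i^*$ and $\beta^*$. In case (i) define
\begin{equation}\label{eq:insert}
\tilde g=\prod_{i=1}^{p-1}(z-\eps w_i)\cdot\left(zg-\eps M\beta^*-\eps^2\sum_{i=1}^{p-1}\frac{\alpha_i^*}{z-\eps w_i}\right).
\end{equation}
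In case (ii) define $\tilde g=zg-\eps M\alpha_1^*$, and in case (iii) define $\tilde g=zg+\eps M\alpha_1^*$. In all cases $\tilde g$ is regarded as a loop of degree $m+p$.

\begin{lemma}\label{lem:insert}
If $M$ is sufficiently large and then $\eps>0$ is sufficiently small, $\tilde g$ is a model of the new pattern. The marks of the block are given by $z=\eps w_i$, and the other marks are unchanged.
\end{lemma}

\begin{proof}
As $\eps\to0$ we have $\tilde g\to z^pg$. Also, $\eps^{-p}\tilde g$, evaluated at $z=\eps w$, converges locally uniformly to
\[
Q=\prod_{i}(w-w_i)\cdot\left(aw-M\beta-\sum_{i}\frac{\alpha_i}{w-w_i}\right)
\]
in case (i), and to $Q=aw\mp M\alpha_1$ in the other two cases. We first describe the roots of $Q$.

Consider case (i). Outside the interiors of the old and new windows, $a$ and all $\alpha_i$ are positive. The last factor of $Q$ then increases from $-\infty$ to $\infty$ on each component of $\R\setminus\{w_1,\dots,w_{p-1}\}$. So the roots of $Q$ and the $w_i$ alternate as in the block.

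On the old and new windows $\beta$ has no zeros, and $Q/M\to-\beta\prod_i(w-w_i)$ as $M\to\infty$. For large $M$ there is therefore one simple real root $x_i$ near each $w_i$, and the remaining root $\omega$ is large or infinite, in particular $|\omega|>2$. Comparing the signs of $Q(w_i)$ and of $\partial Q/\partial w$ near $w_i$ shows that $x_i-w_i$ has the sign of $-\alpha_i\beta$. Where $a>0$, the root $\omega$ has the sign of $\beta$. By the choice of $\beta$ we obtain:
\begin{enumerate}[label=(Q\arabic*)]
\item Outside the interiors of the old windows, the roots of $Q$ and the points $w_i$ behave as (M1) and (M2) prescribe for the block and its new windows.
\item On an old window, $p-1$ roots of $Q$ lie in $|w|<2$. They are real, simple and different from the $w_i$. The last root $\omega$ satisfies $|\omega|>2$, and at both ends of the window it lies on the side of the block to which the window belongs.
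\end{enumerate}
In cases (ii) and (iii) the only root is $\pm M\alpha_1/a$, and (Q1) and (Q2) are clear for large $M$.

Now fix $M$ and let $\eps$ be small. Outside the interiors of the old windows $\gamma$ is not a root of $g$. There $m$ roots of $\tilde g$ are close to those of $g$, and the other $p$ have the form $z=\eps w$ with $w$ close to a root of $Q$. Since (M1)--(M3) are open conditions, (Q1) shows that they hold there for $\tilde g$. On a window of type (M3) the $p$ new roots join the real and simple ones.

It remains to check (M3) on an old window. Let $\xi$ be the root of $g$ that passes $\gamma$. The other roots and marks never meet $\xi$ or $\gamma$, so they stay away from the arc between them. These $m-1$ roots persist as simple real roots of $\tilde g$. By (Q2), exactly $p-1$ roots of $\tilde g$ lie in the disk $|z|\leq2\eps$. They lie in its interior, are real and simple, and avoid the marks.

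The remaining two roots form the pair. They lie outside the disk, one close to $\xi$ and the other close to $\gamma$, so they avoid all other roots and all marks. At the ends of the window they both lie on the initial side of $\xi$ and are the two roots of the gap. If they were real throughout, they would stay on this side, since they cannot enter the disk. But $\xi$ passes to the other side. Hence the pair is non-real somewhere.
\end{proof}

For finite $\gamma$ the leading coefficient of the loop changes at most by a sign. For $\gamma=\infty$ we always take $\alpha_1^*=\alpha_1$. In terms of $u$ and up to sign, the new loop is then
\begin{equation}\label{eq:infty}
g\pm\eps M\alpha_1u^{m+1}.
\end{equation}

\subsection{The order of insertion (Steps 2 and 3)}\label{sec:order}

All patterns below arise from the pattern of $B'$ by contracting intervals of consecutive roots to marks and leaving the windows inside these intervals unassigned. We say that a mark \emph{stands for} its interval. Until Step 3 the mark $\infty$ stands for the roots $s+1,\dots,n$.

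For an interval $I=[x,y]\subset[1,s]$ of integers put $\kappa(I)=\min_{i\in I}c_i$. Call $I$ \emph{good} if it has an odd number of elements and $c_x,c_y\leq\kappa(I)+2$.

\begin{lemma}\label{lem:good}
From every good interval $I=[x,y]$ one can remove at most four elements, including $x$ and $y$, with the following properties. No two of them are adjacent, each of them satisfies $c_i\leq\kappa(I)+2$, and the intervals between them are good.
\end{lemma}

\begin{proof}
Write $\kappa=\kappa(I)$. Let $i\leq i'$ be the first and the last element of $I$ that has the parity of $x$ and at which $c$ is at most $\kappa+1$. Such elements exist, since a point where the minimum is attained, or its left neighbour, is one. Remove $x,i,i',y$, some of which may coincide. They have the same parity, so the intervals between them have odd length.

If $i<i'$, then $c$ is at most $\kappa+2$ at both ends of $[i+1,i'-1]$, so this interval is good. If $x<i$, then $c$ is at least $\kappa+2$ at $x,x+2,\dots,i-2$. It is therefore at least $\kappa+1$ on $[x+1,i-1]$, and it is at most $\kappa+3$ at both ends. So this interval is good. The case $i'<y$ is symmetric.
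\end{proof}

We start with $g=bu-a$, where $a$ and $b$ are dip functions for the windows of the gaps $s-1$ and $s$, respectively. If $n=s$, we take $b=1$. With the marks $0$ and $\infty$ this is a model of the pattern $\mk\rt\mk$, whose first mark stands for $[1,s-1]$. If $s$ is odd, we insert the root $s-1$ by a block of type (ii), with $\alpha_1^*=\alpha_1$. In both cases the first mark now stands for a good interval, by Lemma \ref{lem:word}(a).

As long as there are finite marks, we choose one whose interval $I$ has the smallest value of $\kappa=\kappa(I)$. We insert the $p\leq4$ roots given by Lemma \ref{lem:good} by a block of type (i). The values of $\kappa$ do not decrease during this process.

Such an insertion involves at most $8$ gaps, each with at most $24\cdot2^\kappa$ windows. By Lemma \ref{lem:trig} we can take $\beta$ and all $\alpha_i$ of degree at most $96\cdot2^\kappa$. The choice of their extensions depends on $\kappa$.

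If $2^\kappa\leq2\Lambda$, the insertion is called \emph{light}, and we take $\alpha_i^*=\alpha_i$ and $\beta^*=\beta$. The light insertions come first, and during them all finite marks are constants.

If $2^\kappa>2\Lambda$, the insertion is called \emph{heavy}. At this point all roots $i$ with $2^{c_i}\leq2\Lambda$ have been inserted, so the current loop has degree $m\geq s/2$. Put
\[
N=\lceil192\cdot2^\kappa/s\rceil,\qquad\text{so that}\qquad(m+1)N\geq96\cdot2^\kappa.
\]
The mark $\gamma$ has degree at most $N$, because the values of $N$ do not decrease. Before inserting, we add to $\gamma$ a small multiple of $\cos N\varphi$ so that its degree is exactly $N$. Lemma \ref{lem:trig}(c) now provides extensions $\sum_{j=0}^mb_j(\varphi)u^j$ of $\beta$ and the $\alpha_i$ with $\deg b_j\leq N$. The new marks have degree $N$.

This completes Step 2. The loop now has degree $s$ and leading coefficient $\pm b$. In Step 3 we insert the roots $s+1,\dots,n$ one by one, by blocks of type (iii). In \eqref{eq:infty} the function $\alpha_1$ is a dip function for a single window, except in the last insertion, where there is no new window and $\alpha_1=1$. After division by its constant leading coefficient, the loop is a monic model of the pattern of $B'$.

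\section{Weakly isolated singularities}\label{sec:sing}

In Step 4 we have to prescribe values at all collisions of roots. The next lemma shows that the degree needed for this depends only on the weight of the loop, not on the number of collisions.

\begin{lemma}\label{lem:interp}
Let $g$ be a monic loop of degree $n\geq2$ and weight $k$ whose discriminant is not identically zero. Consider finitely many common zeros of $g$ and $\partial g/\partial u$ in $\R\times\T$, with distinct values of $\varphi$. Then arbitrary real values at these points are taken by some $h=\sum_{i<n}h_i(\varphi)u^i$, where $h_i$ is a trigonometric polynomial of degree at most $k(2n-2-i)$.
\end{lemma}

\begin{proof}
Put $\tau=\rme^{\rmi\varphi}$ and $\mathcal{R}=\C[\tau,\tau^{-1}]$. Let $H=(H_{ij})$ be the matrix of multiplication by $\partial g/\partial u$ on $\mathcal{R}[u]/(g)$ in the basis $1,u,\dots,u^{n-1}$. Give $u$ degree $k$ and $\tau^{\pm1}$ degree one. Reduction modulo $g$ does not raise degrees, so $H_{ij}$ has poles of order at most $k(n-1+j-i)$ at $\tau=0$ and $\tau=\infty$. Up to sign, $\det H$ is the discriminant.

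Choose $\alpha\in\mathcal{R}$, of any degree, that takes the prescribed values, and regard it as a vector in $\mathcal{R}^n$. By splitting off the polar parts at $0$ and $\infty$, write $H^{-1}\alpha=y+y'$. Here $y\in\mathcal{R}^n$, and the entries of $y'$ are rational functions that are bounded at $0$ and $\infty$. Then $h=\alpha-Hy=Hy'$ lies in $\mathcal{R}^n$, and its $i$th entry has poles of order at most $k(2n-2-i)$. As $h\equiv\alpha$ modulo $g$ and $\partial g/\partial u$, it takes the prescribed values. Now take the real parts of its coefficients.
\end{proof}

\begin{proposition}\label{prop:sing}
Suppose that the pattern of a braid word $B'$ on $n\geq2$ strands has a monic model $g$ of weight $k$. Then $B'$ is realized by a polynomial $f$ with $\deg_uf=n$ and $\deg f\leq4kn$.
\end{proposition}

\begin{proof}
After adding a small constant to $g$, we may assume by Sard's theorem that $0$ is a regular value of $g:\R\times\T\to\R$. After a shift of $\varphi$ the windows lie in $(-\pi,\pi)$, in the order of the letters. On each window (M3) gives a real analytic factorization into coprime factors
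\begin{equation}\label{eq:factor}
g=\bigl((u-\mu(\varphi))^2-D(\varphi)\bigr)E(u,\varphi),
\end{equation}
where the roots of $E$ are real and simple. The function $D$ is positive at both ends and negative somewhere. For a zero $\varphi_0$ of $D$, the point $P=(\mu(\varphi_0),\varphi_0)$ is a common zero of $g$ and $\partial g/\partial u$, and $\partial g/\partial\varphi\,(P)=-D'(\varphi_0)E(P)$. So all zeros of $D$ are simple. Call the last zero \emph{special} if the letter of the window is positive, and the first zero if it is negative.

By Lemma \ref{lem:interp} there are $h$ and $h'$ with the following values. At the special zeros $h(P)=0$, at the other zeros $h(P)=-E(P)$, and at all zeros $h'(P)=E(P)$. Put $\eta=r^{2k(n-1)}$ and
\[
G=g(u,2t)+\rmi\eta\bigl(h(u,2t)+r\cos t\cdot h'(u,2t)\bigr),\qquad f=r^{2kn}\,G(u/r^{2k},t).
\]
Since $r\cos t=\operatorname{Re}v$, the degree bounds in Lemma \ref{lem:interp} show that $f$ is a semiholomorphic polynomial of degree at most $2k(2n-1)+1\leq4kn$. It is monic of degree $n$ in $u$, has no terms of degree less than two, and satisfies $f(u,0)=u^n$. By Lemma \ref{lem:braid} it suffices to show that for small $r>0$ the roots of $G$ are simple and trace the braid $B'$.

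As $t$ runs from $-\pi/2$ to $3\pi/2$, the variable $\varphi=2t$ passes each window twice, first with $\cos t>0$ and then with $\cos t<0$. Outside the windows the roots of $G$ are close to the simple real roots of $g$.

On a window, \eqref{eq:factor} extends analytically to a factorization of $g+\zeta(h+xh')$ for small complex $\zeta$ and $x\in[-1,1]$, which is real for real $\zeta$. Let $\tilde D=D+\zeta D_1+O(\zeta^2)$ take the place of $D$ in it. Differentiating with respect to $\zeta$ at $P$ gives
\[
D_1(\varphi_0)=-\frac{h(P)+xh'(P)}{E(P)}=\begin{cases}-x&\text{if $\varphi_0$ is special,}\\1-x&\text{otherwise.}\end{cases}
\]
For $\zeta=\rmi\eta$ and $x=r\cos t$ we have $\operatorname{Re}\tilde D=D+O(\eta^2)$ in the $C^1$-norm and $\operatorname{Im}\tilde D=\eta(D_1+O(\eta^2))$. So the zeros of $\operatorname{Re}\tilde D$ lie within $O(\eta^2)$ of those of $D$. Moreover, $\eta\leq r^2$, and $\cos t$ is bounded away from $0$ on the windows. Hence for small $r$ the function $\operatorname{Im}\tilde D$ is positive at every zero of $\operatorname{Re}\tilde D$, except at the special zero on the first pass, where it is negative. In particular $\tilde D\neq0$, and the roots of $G$ are simple.

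The factors in \eqref{eq:factor} are coprime, so the braid over the window depends only on these signs. We may thus replace the roots of $G$ by those of $E$ together with $\mu\pm\sqrt{D+\rmi\chi}$, where $\chi$ is a small real function with the same signs at the zeros of $D$. Only the first or the last sign can be negative. So we can choose $\chi$ to vanish outside an open interval $J$ that contains the zeros of $D$, and to be non-zero at all points of $J$ where $D\geq0$.

Over $J$ one root of the pair then lies in the upper and the other in the lower half plane, while the roots of $E$ are real. We can therefore move the real parts of the pair freely over $J$. If the window belongs to gap $j$, then before and after $J$ the pair lies in the interval between the roots of $E$ that corresponds to this gap, and we move its real parts into this interval throughout. It follows that the braid is $\sigma_j^w$, where $w$ is the winding number of $D+\rmi\chi$ around $0$.

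This winding number is $0$ if all signs are positive, $1$ if only the last sign is negative, and $-1$ if only the first sign is negative. So the first pass through the windows gives $B'$, and the second gives the trivial braid.
\end{proof}

\section{Upper bounds on the degree}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We estimate the weight of the loop from Section \ref{sec:order}. Say that a polynomial $\sum_{j=0}^mg_{m-j}(\varphi)u^{m-j}$, regarded as having degree $m$, has \emph{excess} at most $T$ if $\deg g_{m-j}\leq T+j$ for all $j$. Multiplication by $u-\gamma$ does not raise the excess if $\gamma$ is constant. It raises it by at most $N-1$ if $\deg\gamma=N\geq1$.

Before the first block of type (i), all coefficients have degree at most $12\cdot2^{c_0}\leq12\Lambda$. A light insertion multiplies $g$ by a polynomial with constant coefficients and adds terms whose coefficients have degree at most $96\cdot2^\kappa\leq192\Lambda$. So after the light insertions the excess is at most $192\Lambda$.

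In a heavy insertion the extensions, regarded as having degree $m+1$ or $m+2$, have excess at most $N-1$. By \eqref{eq:insert} the excess grows by at most $p(N-1)\leq192\,p\,2^\kappa/s$. Each of the $p$ inserted roots $i$ has $c_i\geq\kappa$, and every root is inserted once. All heavy insertions together therefore add at most $\frac{192}{s}\sum_{i=1}^s2^{c_i}=192\Lambda$. After Step 2 the excess is at most
\[
T=384\Lambda\leq2304\,(1+\ell/s).
\]

By \eqref{eq:infty}, Step 3 only adds terms of higher degree in $u$. In the final loop the coefficient of $u^{n-j}$ has degree at most $1$ for $1\leq j\leq n-s$, and at most $T+j$ for $j\geq n-s+1$. So the loop has weight $k=1+\lceil T/(n-s+1)\rceil$. Proposition \ref{prop:sing} gives a polynomial $f$ with $\deg_uf=n$ and
\begin{equation}\label{eq:bound}
\deg f\leq8n+\frac{9216\,n\,(1+\ell/s)}{n-s+1}.
\end{equation}

Finally, we apply \eqref{eq:bound} to the Markov stabilization of $B$ with $S=\max\{s,\lceil n/2\rceil\}$ strands. It has at most $\ell+S$ crossings, and we have $S\leq n\leq2S$ and $n-S+1\geq(n-s+1)/2$. Thus
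\[
\deg f\leq8n+\frac{9216\,n\,(2+\ell/S)}{n-S+1}\leq18440\,n+\frac{36864\,\ell}{n-s+1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cheb}]
Let $T_s$ be the Chebyshev polynomial of degree $s$. Its critical points $x_1<\dots<x_{s-1}$ have critical values that alternate between $1$ and $-1$. If $\ell=0$, apply Proposition \ref{prop:sing} to $2^{1-s}T_s$ with $k=1$.

Let $\ell\geq1$ and $\varphi_m=m\pi/\ell$ for $0\leq m<2\ell$. The roots of $T_s(u)-\cos\ell\varphi$ are real. They are simple, except that at $\varphi_m$ the $j$th and $(j+1)$th root meet at $x_j$ whenever $T_s(x_j)=(-1)^m$. If the $i$th letter of $B$ is $\sigma_j^{\pm1}$, select the double root $(x_j,\varphi_m)$ with $m\in\{2i-2,2i-1\}$, and let the window of this letter be a small interval around $\varphi_m$.

Choose $q(u,\varphi)$ such that $(-1)^mq(x_j,\varphi_m)$ is negative at the selected double roots and positive at the others. To do so, let $(-1)^mq(u,\varphi_m)$ be $(u-x_j)^2-\delta$ with small $\delta>0$ if $(x_j,\varphi_m)$ is selected, and $1$ if no double root at $\varphi_m$ is selected. Then interpolate the three coefficients by trigonometric polynomials of degree at most $\ell$. If $s\leq3$, there is at most one double root at each $\varphi_m$, and we can take $q$ independent of $u$.

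Put $g=T_s(u)-\cos\ell\varphi+\eps q$ with small $\eps>0$. Near a double root that is not selected we have $(-1)^mg(x_j,\varphi)>0$, while $(-1)^mg$ is negative at a small fixed distance on both sides of $x_j$. So the two roots are real and simple. Near a selected one we have $(-1)^mg(u,\varphi_m)<0$ for all real $u$, so the two roots are not real at $\varphi_m$. Hence $2^{1-s}g$ is a monic model of the pattern of $B$.

Its weight is $\lceil\ell/(s-2)\rceil$ if $s\geq4$ and $\lceil\ell/s\rceil$ if $s\leq3$. In both cases Proposition \ref{prop:sing} gives $\deg f\leq8\ell+4s$.
\end{proof}

\section{Lower bounds on the degree}\label{sec:lower}

A braid is \emph{quasipositive} if it is a product of conjugates of positive generators. Write $X\leq Y$ if $Y$ is conjugate to $XZ$ with $Z$ quasipositive. This relation is transitive.

Consider a monic polynomial whose coefficients are holomorphic on a closed disk or annulus, and whose roots are simple over the boundary. By Rudolph's argument \cite{rudolph}, the boundary braid of a disk is quasipositive, and the inner and outer boundary braids $X$ and $Y$ of an annulus satisfy $X\leq Y$.

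\begin{lemma}\label{lem:compare}
Let $f$ be as in Lemma \ref{lem:braid}, with a weakly isolated singularity, and let $n=\deg_uf$. Then $B_f\leq A$ for a braid $A$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $e(A)\leq(2n-1)\deg f$.
\item Some positive power of $A$ is a product of pairwise commuting braids, each conjugate to the positive full twist $\Delta_p^2$ on the first $p$ strands for some $p\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace $\bar v$ by an independent variable $v'$. Let $W(u,v,v')$ be the Weierstrass polynomial of $f(u,v,v')$ at the origin, and let $D(v,v')$ be its discriminant. By Lemma \ref{lem:braid} we have $D(v,\bar v)\neq0$ for small $v\neq0$. Let $D_0$ be the lowest homogeneous part of $D$, of degree $\nu$. Choose $R>1$ such that $D_0(1,\lambda)\neq0$ whenever $|\lambda|=R^{-2}$.

For small $r$ the function $D$ has no zeros on the torus $\{|v|=rR,\ |v'|=r/R\}$. Over its two coordinate circles the roots of $W$ trace commuting braids $X$ and $Y$. The second circle bounds a holomorphic disk on which $v$ is constant, so $Y$ is quasipositive. The holomorphic annulus $\tau\mapsto(r\tau,r/\tau)$, $1\leq|\tau|\leq R$, shows that $B_f\leq XY^{-1}$. Hence $B_f\leq A:=XY$.

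The braid $A$ is traced over a small circle in the complex line $v'=R^{-2}v$, on which $D$ vanishes to order exactly $\nu$. So $e(A)=\nu$, and $\nu$ is the intersection multiplicity at the origin of $F(u,v)=f(u,v,R^{-2}v)$ and $\partial F/\partial u$. These polynomials have bidegrees at most $(n,\deg f)$ and $(n-1,\deg f)$, and their common factors do not vanish at the origin. After removing such factors, B\'ezout's theorem on $\mathbb{P}^1\times\mathbb{P}^1$ gives (a).

Substituting a suitable power of $v$ for $v$ replaces $A$ by a power and turns the small roots of $F$ into distinct power series. For each $i\geq1$, group them by their classes modulo $v^i$. The resulting clusters lie in disks that are nested or disjoint, and the braid is the product, over all $i$, of the full twists on the clusters. This gives (b).
\end{proof}

We use two known tools. The first is the Morton--Franks--Williams inequality \cite{morton,fw}. It implies that braids $X$ and $Y$ with the same closure, on $m$ and $m'$ strands, satisfy
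\begin{equation}\label{eq:mfw}
e(X)\geq e(Y)-(m+m'-2).
\end{equation}

The second is the homogenization $\widetilde\Upsilon_X(\vartheta)$, $0\leq\vartheta\leq1$, of the Upsilon invariant of Ozsv\'ath, Stipsicz and Szab\'o \cite{oss}. For $s\geq3$ put $\vartheta=2/(s-1)$ and
\[
\Psi(X)=\frac{\widetilde\Upsilon_X(\vartheta)}{\vartheta}+\frac{e(X)}2.
\]
In this normalization, the results of Feller and Hubbard \cite[Theorem 1.3 and Section 3]{fh} give the following.
\begin{enumerate}[label=(U\arabic*)]
\item $\Psi$ is invariant under conjugation, additive on commuting braids and additive under disjoint union.
\item $0\leq\Psi(X\sigma_j)-\Psi(X)\leq1$. In particular, $X\leq Y$ implies $\Psi(X)\leq\Psi(Y)$.
\item $\Psi$ vanishes on braids with at most $s-1$ strands, and $\Psi(\Delta_s^2)=1$.
\item If $X$ and $Y$ have the same closure and have $m$ and $m'$ strands, then $|\widetilde\Upsilon_X(\vartheta)-\widetilde\Upsilon_Y(\vartheta)|\leq\vartheta(m+m'-2)/2$. With \eqref{eq:mfw} this gives $\Psi(X)\geq\Psi(Y)-(m+m'-2)$.
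\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
If $f(\cdot,0)$ vanished identically, $L_f$ would have an unknotted component. So Lemmas \ref{lem:braid} and \ref{lem:compare} apply. The braid $B_f$ has at most $n$ strands, which bounds the braid index. We may assume that $B$ and $B_f$ close to the same oriented knot, since reading $B$ backwards does not affect the estimates below. Put $d=\deg f\geq n$. By \eqref{eq:mfw},
\[
e(B)-s+2\leq e(B_f)+n\leq e(A)+n\leq(2n-1)d+n\leq2nd.
\]
This proves (a), and also (b) for $s=2$.

Let $s\geq3$, and let $B$ be as in (b), so that $\ell=(2K+1)(s-1)$. The braid $\sigma_1\cdots\sigma_{s-1}\sigma_{s-1}\cdots\sigma_1$ is the product of $\Delta_s^2$ and the inverse of the full twist on the last $s-1$ strands. So $\Psi(B)\geq K$ by (U1)--(U3), and (U4) gives
\begin{equation}\label{eq:psi}
\Psi(A)\geq\Psi(B_f)\geq K-(n+s-2).
\end{equation}

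For $p<s$ we have $\Psi(\Delta_p^2)=0$. For $s\leq p\leq n$ consider the word
\[
\Delta_p^2=\prod_{i=1}^{p-1}\sigma_i\cdots\sigma_1\sigma_1\cdots\sigma_i,
\]
in which $\sigma_j$ occurs $2(p-j)$ times. Delete all letters $\sigma_j$ for which $j$ is a multiple of $s-1$. This removes at most $2(p-s+1)(p-1)/(s-1)$ letters and leaves a disjoint union of braids on at most $s-1$ strands. Since $e(\Delta_p^2)=p(p-1)$, properties (U1)--(U3) show that
\[
\Psi(\Delta_p^2)\leq\frac{2(p-s+1)}{p(s-1)}\,e(\Delta_p^2)\leq\frac{2(n-s+1)}{n(s-1)}\,e(\Delta_p^2).
\]
By (U1) and Lemma \ref{lem:compare} it follows that
\[
\Psi(A)\leq\frac{2(n-s+1)}{n(s-1)}\,e(A)\leq\frac{4(n-s+1)}{s-1}\,d.
\]
Together with \eqref{eq:psi} this gives
\[
8(n-s+1)d\geq2(s-1)(K-n-s+2)=\ell-(s-1)(2n+2s-3)\geq\ell-4ns.\qedhere
\]
\end{proof}

\end{document}
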